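\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title{Continuity of spectral averaging by random covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Marx's theorem that averaged spectral measures of rank one perturbations inherit Hausdorff continuity from the averaging measure. It rests on the Cauchy--Schwarz inequality and the Borel--Cantelli lemma, and uses neither Borel transforms nor the Rogers--Taylor decomposition. One argument covers all exponents $0<\alpha\leq 1$, with no loss in the exponent.
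\end{abstract}

\maketitle

\section{Introduction}

A bounded self-adjoint operator $A$ and a unit vector $\phi$ in a separable Hilbert space $\mathcal{H}$ give rise to the rank one perturbations
\begin{equation} \label{eq_family}
A_\lambda := A + \lambda \langle \phi, \cdot \rangle \phi, \qquad \lambda \in \mathbb{R},
\end{equation}
and to their spectral measures $\mu_\lambda(B) := \langle \phi, \chi_B(A_\lambda) \phi \rangle$. A single $\mu_\lambda$ may be very singular. On the other hand, the spectral averaging formula, or Kotani's trick, says that $\int \mu_\lambda(\cdot) \, \ud\lambda$ is the Lebesgue measure. This smoothing effect underlies the Simon--Wolff criterion for localization \cite{SW}.

Marx \cite{Marx} asked what survives when $\ud\lambda$ is replaced by a $\sigma$-finite Borel measure $\nu$ on $\mathbb{R}$, that is, for the average
\begin{equation} \label{eq_kappa}
\kappa(B) := \int \mu_\lambda(B) \, \ud\nu(\lambda).
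\end{equation}
For finite $\nu$ this measure appears already in \cite{DJLS}. Call a Borel measure \emph{$\alpha$-continuous} ($\alpha$c) if it vanishes on every Borel set which is null for the $\alpha$-dimensional Hausdorff measure $h^\alpha$. By \cite[Theorem 1.2]{Marx}, absolute continuity passes from $\nu$ to $\kappa$, and for $0<\alpha<1$ an $\alpha$c measure $\nu$ produces a $\kappa$ which is $\delta$c for every $\delta<\alpha$. We prove this in the following form.

\begin{theorem} \label{thm_main}
Let $0<\alpha\leq 1$ and let $\nu$ be $\sigma$-finite and $\alpha$c. Then $\kappa$ is $\alpha$c.
\end{theorem}

Both parts of Marx's theorem are included, since $h^1$ is the Lebesgue measure and $h^\delta(B)=0$ implies $h^\alpha(B)=0$ for $\delta<\alpha$. The exponent cannot be raised: for $\mathcal{H}=\mathbb{C}$ and $A=0$ one has $\kappa=\nu$.

The proof in \cite{Marx} first treats uniformly H\"older continuous $\nu$, by means of growth estimates for Borel transforms and the description of the singular part of $\mu_\lambda$ through boundary values. It then passes to general $\nu$ by the Rogers--Taylor theorems \cite[Theorems 67 and 68]{Rogers}. The shortest route we can assemble from the literature replaces the first stage by the estimate
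\begin{equation} \label{eq_CHK}
\kappa(I) \leq C \sup_{a\in\mathbb{R}} \nu\bigl([a,a+\abs{I}]\bigr)
\end{equation}
for intervals $I$, due to Combes, Hislop and Klopp \cite{CHK}. The H\"older case goes back to \cite{CKM}, and short proofs for rank one are in \cite[Appendix A]{CGK} and \cite[Sec.~4]{JS}. That route also reaches $\delta=\alpha$, so our contribution is the proof rather than the endpoint. Written out in full, it needs the resolvent formula for (\ref{eq_family}), a lower bound for the imaginary part of the self-energy, and an estimate of Poisson integrals of $\nu$. It then still needs the Rogers--Taylor theorems, and the covering argument behind them, because an $\alpha$c measure need not satisfy any H\"older bound. For $\alpha=1$ alone one can use Kotani's trick, or the Putnam--Kato theorem as in \cite{KS}.

Our proof uses none of these tools, and $\nu$ is never estimated, decomposed or approximated. Given an $h^\alpha$-null set $B$ of energies, we construct a random $h^\alpha$-null set of coupling constants which, for each $\lambda$ with $\mu_\lambda(B)>0$, contains $\lambda$ almost surely. Tonelli's theorem then gives $\kappa(B)=0$.

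Sec.~\ref{sec_proj} contains the one fact about the operators $A_\lambda$ that we need. In Sec.~\ref{sec_level} it is turned into a bound for the level sets of $\lambda\mapsto\mu_\lambda(I)$. Sec.~\ref{sec_null} recalls how Hausdorff null sets are described by covers, and Sec.~\ref{sec_main} proves Theorem \ref{thm_main}. The remarks are not used in the proof.

\section{Spectral projections \& rank one perturbations} \label{sec_proj}

Two measures $\mu_\lambda$ and $\mu_\xi$ can both give large mass to a short interval only if $\lambda$ is close to $\xi$.

\begin{lemma} \label{lem_two}
For every bounded interval $I$ and all $\lambda,\xi\in\mathbb{R}$,
\begin{equation} \label{eq_two}
\abs{\lambda-\xi} \sqrt{\mu_\lambda(I)\,\mu_\xi(I)} \leq \abs{I}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be the midpoint of $I$, and put $u=\chi_I(A_\lambda)\phi$ and $v=\chi_I(A_\xi)\phi$. By (\ref{eq_family}),
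\begin{equation} \label{eq_identity}
(\lambda-\xi)\langle u,\phi\rangle\langle\phi,v\rangle
= \langle (A_\lambda-c)u,v\rangle - \langle u,(A_\xi-c)v\rangle .
\end{equation}
On the left, $\langle u,\phi\rangle=\norm{u}^2=\mu_\lambda(I)$ and $\langle \phi,v\rangle=\norm{v}^2=\mu_\xi(I)$. On the right, each term has modulus at most $\frac12\abs{I}\norm{u}\norm{v}$, by the spectral theorem and Cauchy--Schwarz. Hence $\abs{\lambda-\xi}\norm{u}^2\norm{v}^2\leq\abs{I}\norm{u}\norm{v}$, which gives (\ref{eq_two}).
\end{proof}

\begin{remark}
Identities like (\ref{eq_identity}) are the usual way to compare eigenvectors or spectral subspaces of two operators, as in the work of Davis and Kahan \cite{DK}. For $I=\{x\}$, the lemma is the classical fact that $x$ is an atom of at most one $\mu_\lambda$.
\end{remark}

\section{Spectral averaging \& level sets} \label{sec_level}

Formula (\ref{eq_kappa}) presupposes that $\lambda\mapsto\mu_\lambda(B)$ is Borel measurable. We recall the reason, following \cite{Marx}. The integral $\int f\,\ud\mu_\lambda=\langle\phi,f(A_\lambda)\phi\rangle$ is continuous in $\lambda$ for polynomial $f$, and so for continuous $f$ by uniform approximation on compact sets. Monotone limits give measurability for open $B$, and Dynkin's lemma gives it for all Borel sets.

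\begin{definition}
For a bounded interval $I$ and $t>0$, let
\[
S(I,t) := \{\lambda\in\mathbb{R} : \mu_\lambda(I)>t\}.
\]
\end{definition}

These are Borel sets. With the convention $\diam\emptyset=0$, the function $t\mapsto\diam S(I,t)$ is nonincreasing, hence measurable.

\begin{prop} \label{prop_level}
For every bounded interval $I$,
\begin{equation} \label{eq_level}
\int_0^1 \diam S(I,t) \, \ud t \leq 4\abs{I}.
\end{equation}
\end{prop}

\begin{proof}
Let $m=\sup_\xi\mu_\xi(I)\leq1$. As $S(I,t)$ is empty for $t\geq m$, we may assume $m>0$. If $\mu_\xi(I)>0$, then by Lemma \ref{lem_two} all of $S(I,t)$ lies within distance $\abs{I}/\sqrt{t\mu_\xi(I)}$ of $\xi$. Letting $\mu_\xi(I)$ approach $m$, we get $\diam S(I,t)\leq 2\abs{I}/\sqrt{tm}$. The integral of this bound over $0<t<m$ is $4\abs{I}$.
\end{proof}

\begin{remark}
Proposition \ref{prop_level} also yields (\ref{eq_CHK}), with $C=5$. Indeed, $\kappa(I)=\int_0^1\nu(S(I,t))\,\ud t$, and for $\abs{I}>0$ the set $S(I,t)$ is covered by at most $1+\diam S(I,t)/\abs{I}$ closed intervals of length $\abs{I}$.
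\end{remark}

\section{Null sets of Hausdorff measures} \label{sec_null}

Recall that $h^\alpha(N)$ is the limit as $\epsilon\to0^+$ of the infimum of $\sum_n(\diam U_n)^\alpha$ over countable covers of $N$ by sets of diameter at most $\epsilon$. We need only the following standard rewording of $h^\alpha(N)=0$. As usual, $\limsup_n U_n$ is the set of points which lie in $U_n$ for infinitely many $n$.

\begin{lemma} \label{lem_null}
Let $\alpha>0$ and $N\subseteq\mathbb{R}$. Then $h^\alpha(N)=0$ if and only if there are sets $U_n$ with
\[
N\subseteq\limsup_n U_n \quad\text{and}\quad \sum_n(\diam U_n)^\alpha<\infty .
\]
The $U_n$ may be taken to be bounded intervals.
\end{lemma}

\begin{proof}
If $h^\alpha(N)=0$, choose for each $k\geq1$ a cover of $N$ whose sum is less than $2^{-k}$, and list the members of all these covers in one sequence. Passing to convex hulls makes them intervals of the same diameters. Conversely, every tail $(U_n)_{n\geq k}$ covers $N$, and its sum, hence also its largest diameter, tends to zero as $k\to\infty$.
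\end{proof}

\section{Proof of Theorem \ref{thm_main}} \label{sec_main}

Let $B$ be a Borel set with $h^\alpha(B)=0$. By Lemma \ref{lem_null} there are intervals $I_n$ with $B\subseteq\limsup_n I_n$ and $\sum_n\abs{I_n}^\alpha<\infty$. Take independent random variables $t_1,t_2,\dots$, uniformly distributed on $(0,1)$, and set
\[
S_n := S(I_n,t_n), \qquad S := \limsup_n S_n .
\]
The condition $\lambda\in S$ says that $\mu_\lambda(I_n)>t_n$ for infinitely many $n$, so it is jointly measurable in $\lambda$ and $(t_n)$.

\begin{description}
\item[Step 1] \emph{Almost surely, $\nu(S)=0$.} Since $\alpha\leq1$, Jensen's inequality and Proposition \ref{prop_level} give
\[
\mathbb{E}\sum_n(\diam S_n)^\alpha
\leq \sum_n\bigl(\mathbb{E}\diam S_n\bigr)^\alpha
\leq \sum_n\bigl(4\abs{I_n}\bigr)^\alpha<\infty .
\]
By Lemma \ref{lem_null}, the Borel set $S$ is therefore almost surely $h^\alpha$-null. As $\nu$ is $\alpha$c, it is almost surely $\nu$-null.

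\item[Step 2] \emph{If $\mu_\lambda(B)>0$, then $\mathbb{P}(\lambda\in S)=1$.} The events $\{\lambda\in S_n\}=\{t_n<\mu_\lambda(I_n)\}$ are independent. Since $\sum_n\chi_{I_n}=\infty$ on $B$,
\[
\sum_n\mathbb{P}(\lambda\in S_n)=\sum_n\mu_\lambda(I_n)
=\int\sum_n\chi_{I_n}\,\ud\mu_\lambda=\infty .
\]
The claim follows from the second Borel--Cantelli lemma.
\end{description}

Each $\mu_\lambda$ is a probability measure, so Step 2 shows that $\mu_\lambda(B)\leq\mathbb{P}(\lambda\in S)$ for every $\lambda$. Tonelli's theorem applies because $\nu$ is $\sigma$-finite, and with Step 1 it gives
\[
\kappa(B)\leq\int\mathbb{P}(\lambda\in S)\,\ud\nu(\lambda)=\mathbb{E}\,\nu(S)=0 .
\]
This proves Theorem \ref{thm_main}. \qed

\begin{remark}
The probabilistic devices are familiar from other settings. Choosing sets at random in order to turn a weighted cover into an ordinary one is a form of randomized rounding \cite{RT}. The combination of Borel--Cantelli and Tonelli is standard for random covering sets; see \cite{FJJS} for that subject. The passage from weighted to ordinary covers also arises in the coarea inequality, where it is handled by deterministic arguments \cite{EH}.
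\end{remark}

\end{document}
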